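# Canonical Cartan forms and Hamiltonian phase spaces for regular field theories of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For variational problems of order $k\ge3$ in several independent variables, the known Poincaré–Cartan forms and Legendre maps depend on auxiliary choices. We show that no such choice is needed when the Lagrangian is regular. Every regular Lagrangian has a natural Cartan form and, where it does not vanish, a Carathéodory form invariant under all point transformations. It also has a natural multisymplectic phase space and Legendre map, and the solutions of the Hamilton equations correspond bijectively to the extremals. The starting point is that a regular Lagrangian determines a projective structure along every section. We also show that regularity cannot be dropped and that the phase space must depend on the Lagrangian.

## 1. Introduction

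### 1.1 The problem

Let $E\to M$ be a fibred manifold with $\dim M=m\ge2$ and fibre dimension $n$. Its jet bundles $J^r$ have coordinates $(x^i,u^\alpha_I)$, where $I$ is a multi-index. We write $I+i$ for $I$ with its $i$-th entry $I(i)$ raised by one, and we usually suppress $\alpha$. Put
$$\omega=dx^1\wedge\dots\wedge dx^m,\qquad \omega_i=\partial_i\lrcorner\,\omega,\qquad \theta_I=du_I-u_{I+i}\,dx^i .$$
Let $D_i$ be the total derivatives and $\mathcal C$ the ideal generated by the $\theta_I$ on $J^\infty$.

A Lagrangian $\lambda=L\omega$ on $J^k$ is **regular** if its Hessian $H=(\partial^2L/\partial u^\alpha_K\partial u^\beta_{K'})_{|K|=|K'|=k}$ is nondegenerate. Throughout, $J^k$ may be replaced by an open subset on which this holds.

A **Lepage equivalent** of $\lambda$ is an $m$-form $\Theta\equiv\lambda \pmod{\mathcal C}$ such that $d\Theta$ lies in the ideal generated by $\mathcal C^2$ and the order-zero forms $\theta^\alpha$. A **Cartan form** is a Lepage equivalent of the shape
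$$\Theta=L\omega+\sum_{|I|\le k-1}p^{I,i}\,\theta_I\wedge\omega_i. \tag{1}$$
Set $P^J=\sum_{I+i=J}p^{I,i}$, with $P^0=0$ and $p^{I,i}=0$ for $|I|\ge k$. The **level** of $p^{I,i}$ is $|I|+1$, and that of $P^J$ is $|J|$. Modulo $\mathcal C^2$,
$$d\Theta\equiv\sum_J\Big(\frac{\partial L}{\partial u_J}-P^J-D_ip^{J,i}\Big)\theta_J\wedge\omega .$$
Thus (1) is a Cartan form exactly when
$$P^J=\frac{\partial L}{\partial u_J}-D_ip^{J,i}\qquad(1\le |J|\le k). \tag{2}$$
The coefficient with $J=0$ is then the Euler–Lagrange expression.

Equations (2) prescribe only the sums $P^J$. The problem is to fix the remaining momenta in a coordinate-free way. On the Hamiltonian side, one has to cut down the multimomentum bundle $\mathcal M\to J^{k-1}$, whose fibre coordinates are all the $p^{I,i}$, to a phase space with one momentum for each $u_J$, $1\le|J|\le k$.

### 1.2 Previous results

* For $k=2$ the condition $p^{a,b}=p^{b,a}$ is invariant. It gives a canonical Cartan form and the phase space of Saunders and Crampin [SC]. On that space Prieto-Martínez and Román-Roy [PR] built a Lagrangian–Hamiltonian formalism with a unique Legendre map. They note that it fails for $k\ge3$, and they leave open the coordinate-free definition of a phase space in that case [PR, §7].
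* For $k\ge3$, global Cartan forms exist, but their construction uses choices such as connections [HK, GM, K]. The formula with fully symmetric momenta depends on the chart [HK, SS]. A recent account summarizes that "choices need to be made in order to obtain a globally defined form" [S, §3].
* Carathéodory's decomposable form was extended to order two by Olver [O]; see also [CS]. Urban and Volná [UV] extend it to order three under a condition that makes the coordinate formula global.
* The formalism of [CLMV] is intrinsic in every order, but it keeps the undetermined momenta. Other intrinsic approaches are [V, KM]. These apply to all Lagrangians, so by Theorem C below they cannot select a natural Lepage equivalent.

### 1.3 Results

Assume $k\ge3$. A construction is **natural** if it uses only $\lambda$ and commutes with local isomorphisms of fibred manifolds. Our constructions escape the classical obstruction because they are nonlinear in $L$: they use $H^{-1}$.

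**Theorem A.** *Every regular Lagrangian has a natural Cartan form $\Theta_\lambda$ on $J^{2k-1}$. Its coefficients are universal polynomials in the jet coordinates, the partial derivatives of $L$, and $1/\det H$.*

*Moreover, let $\Phi$ be any point transformation, or any contact transformation if $k\ge4$, with $\Phi^*\bar\lambda\equiv\lambda\pmod{\mathcal C}$. Then $\Phi^*\Theta_{\bar\lambda}\equiv\Theta_\lambda\pmod{\mathcal C^2}$. Where $L\ne0$, the Carathéodory form*
$$\Theta^{\rm Car}_\lambda=L^{1-m}\bigwedge_{i=1}^m\Big(L\,dx^i+\sum_I p^{I,i}\theta_I\Big)$$
*is a Lepage equivalent and satisfies $\Phi^*\Theta^{\rm Car}_{\bar\lambda}=\Theta^{\rm Car}_\lambda$.*

By Bäcklund's theorem, contact transformations are point transformations when $n\ge2$. So the only case not covered is that of proper contact transformations with $(k,n)=(3,1)$.

Formula (1) also defines a canonical $m$-form on $J^k\times_{J^{k-1}}\mathcal M$. Write $\Theta_{\mathcal P}$ for its restriction to a submanifold $\mathcal P$.

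**Theorem B.** *Every regular Lagrangian naturally determines a submanifold $\mathcal P=\mathcal P_\lambda\subset J^k\times_{J^{k-1}}\mathcal M$, given in each chart by equations*
$$P^K=\frac{\partial L}{\partial u_K}\quad(|K|=k),\qquad\quad p^{I,i}=\frac{I(i)+1}{|I|+1}P^{I+i}+f^{I,i}. \tag{3}$$
*Here $f^{I,i}=0$ at level $k$. At lower levels, $f^{I,i}$ depends only on the point of $J^k$ and on the $P^J$ with $|J|>|I|+1$. Furthermore:*

1. *$\mathcal P$ is immersed in $\mathcal M$, with local coordinates $x^i$, $u_I$ $(|I|\le k-1)$ and $P^J$ $(1\le|J|\le k)$.*
2. *There is exactly one map $\mathrm{Leg}:J^{2k-1}\to\mathcal P$ over $J^k$ for which $\mathrm{Leg}^*\Theta_{\mathcal P}$ is a Cartan form.*
3. *A section $\psi$ of $\mathcal P\to M$ satisfies the Hamilton equations, $\psi^*(X\lrcorner\,d\Theta_{\mathcal P})=0$ for all vector fields $X$, if and only if $\psi=\mathrm{Leg}\circ j^{2k-1}u$ for a solution $u$ of the Euler–Lagrange equations. No holonomy assumption is made on $\psi$.*
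4. *The form $d\Theta_{\mathcal P}$ is multisymplectic: $X\lrcorner\,d\Theta_{\mathcal P}=0$ implies $X=0$.*

This solves the problem of [PR] for regular theories of every order. By naturality, every fibre-preserving symmetry of $\lambda$ acts on $\mathcal P$ and preserves $\Theta_{\mathcal P}$. For hyperregular Lagrangians, §5.5 gives a variant in which the phase space is a vector subbundle of $\mathcal M$, as it is in order two.

**Theorem C.** *Let $m\ge2$ and $k\ge3$.*

1. *There is a singular Lagrangian of order $k$, on a natural vector bundle over $\mathbb R^m$, that is invariant under all orientation-preserving diffeomorphisms but has no invariant Lepage equivalent.*
2. *For every $n$, no subset of $\mathcal M$ that is invariant under all local automorphisms of $E$ is given in a chart by the second family of equations in (3). Here the $P^J$ are free, $f^{I,i}=0$ at level $k$, and $f^{I,i}$ depends on the point of $J^{k-1}$ and the $P^J$ of higher level.*

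Theorem C is a strong form of the known obstructions. Part 1 excludes natural rules on the class of all Lagrangians, with no assumption of linearity or continuity.

We do not claim that our natural constructions are the only ones. The Cartan forms of Theorems A and B coincide for $k=3$, and we do not assert this for larger $k$. Theorem A is explicit. For $k\ge4$, Theorem B uses one universal algebraic map, depending only on $(m,n,k)$, whose existence follows from the Nullstellensatz.

## 2. Pencils and symmetric momenta

Let $w\in J^{k-1}$ lie over $x_0\in M$. Tangent vectors at $w$ that are vertical over $M$ are $(k-1)$-jets of variations $\xi$ of a section. They can be multiplied by functions on $M$, and this operation is independent of the chart. A momentum $p\in\mathcal M_w$ is intrinsically the $\Lambda^mT^*_{x_0}M$-valued bilinear map
$$p(dx^i,\xi)=\sum_Ip^{I,i}\,\partial_I\xi(x_0)\,\omega .$$

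A **pencil** at $x_0$ is a class of coordinate systems $y=(y^1,\dots,y^m)$ centred at $x_0$, under the equivalence $y\sim hQy$. Here $Q\in GL_m$ is constant and $h$ is a function with $h(x_0)\neq0$. Equivalent systems have the same unparametrized lines through $x_0$.

Call $p$ **symmetric** for the pencil if
$$p(dy^a,y^b\xi)=p(dy^b,y^a\xi)\qquad\text{for all }a,b,\xi. \tag{4}$$
This condition depends only on the pencil. It is clearly invariant under $Q$. Replacing $y$ by $hy$ multiplies $dy|_{x_0}$ by $h(x_0)$ and replaces $\xi$ by $h\xi$.

**Lemma 1.** *In a chart, put $t=x-x_0$ and $y^a=t^a+\sum_{|B|\ge2}y^a_Bt^B$. The map $p\mapsto(P^J)_{1\le|J|\le k}$ is a linear isomorphism on the space of symmetric momenta. At level $r=|I|+1$ its inverse is*
$$p^{I,i}=\frac{I(i)+1}{r}P^{I+i}+\sum_{|J|>r}c^{I,i}_JP^J, \tag{5}$$
*where the $c^{I,i}_J$ are universal polynomials in the $y_B$ with $|B|\le k-r+1$. They vanish for $r=1$.*

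*Proof.* Taking $\xi=t^Ie_\alpha$ with $|I|\le k-2$ turns (4) into
$$(I+b)!\,p^{I+b,a}-(I+a)!\,p^{I+a,b}=\sum_{|B|\ge2}(I+B)!\,\big(y^a_B\,p^{I+B,b}-y^b_B\,p^{I+B,a}\big).$$
The left side has level $r=|I|+2$, and the terms on the right have level $r+|B|-1>r$.

Suppose the higher levels are known. For each $J$ of length $r$, these equations give all differences between the numbers $I'!\,p^{I',i}$ with $I'+i=J$. Together with $P^J$, the differences determine the numbers themselves. Downward induction on $r$ gives injectivity and formula (5). At level one, $p^{0,i}=P^i$.

In a chart with base coordinates $y$, the right sides vanish, and each $P^J$ can be prescribed freely. So the dimensions agree, and the map is bijective in every chart. ∎

A **connection element** at $x_0$ is the value at $x_0$ of the Christoffel symbols $\gamma^i_{bc}$ of a torsion-free connection. For $\Upsilon\in T^*_{x_0}M$, write $\gamma+\Upsilon$ for the element $\gamma^i_{bc}+\delta^i_b\Upsilon_c+\delta^i_c\Upsilon_b$. The orbits of this action are the **projective classes**.

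The next lemma is a version of the classical construction of normal coordinates.

**Lemma 2.** *Let $Y\to M$ be a submersion with an Ehresmann connection. Suppose each $w\in Y$ is smoothly assigned a projective class $[\Gamma(w)]$ at its base point. Then each $w$ canonically determines a pencil. For any smooth representative $\Gamma$ in a chart, this pencil is represented by*
$$y=t+\tfrac12\Gamma(w)(t,t)+O(t^3),$$
*and $y_B$ is a universal polynomial in the horizontal derivatives of $\Gamma$ of order at most $|B|-2$.*

*Proof.* Let $w_v(\tau)$ be the horizontal curve from $w$ whose projection satisfies
$$\ddot x_v=-\Gamma(w_v)(\dot x_v,\dot x_v),\qquad \dot x_v(0)=v.$$
This system is coordinate-invariant, and $x_v(s)=x_{sv}(1)$. The map $\exp(v)=x_v(1)$ is a local diffeomorphism near $0$. Put $y=\exp^{-1}$. Differentiating the system gives the statements about Taylor coefficients.

Replace $\Gamma$ by $\Gamma+\Upsilon$, where $\Upsilon$ depends on the point of $Y$. The new curves are $w_v(s(\tau,v))$, where
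$$\ddot s=-2\dot s^2\,\Upsilon_{w_v(s)}(\dot x_v(s)),\qquad s(0)=0,\quad \dot s(0)=1.$$
Hence $\exp'(v)=\exp(s(1,v)\,v)$, with $s(1,\cdot)$ smooth and $s(1,0)=1$. Thus $y=s(1,y')\,y'$, and the pencil is unchanged. ∎

## 3. The projective structure of a regular Lagrangian

Let $S_d$ be the space of $\mathbb R^n$-valued homogeneous polynomials of degree $d$ in $t$. Intrinsically it is $S^dT^*M\otimes VE$, where $VE$ is the vertical bundle. We identify $(\delta u_J)_{|J|=d}$ with $\sum\delta u_J\,t^J/J!\in S_d$.

The bundle $J^k\to J^{k-1}$ is affine and modelled on $S_k$. So the $r$-th fibre derivative $F_r$ of $\lambda$ is a tensor: a symmetric $r$-linear form on $S_k$ with values in $\Lambda^mT^*M$. Put $\sigma=F_1$, and note that $F_2=H$.

In a chart, the tangent space to a fibre of $J^k\to J^{k-2}$ is $S_{k-1}\oplus S_k$. By regularity, the kernel of $d\sigma$ on this space is the graph of
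$$N=-H^{-1}\Big(\frac{\partial^2L}{\partial u_K\,\partial u_J}\Big)_{|K|=k,\ |J|=k-1}:\ S_{k-1}\to S_k .$$
For $G\in\mathrm{Hom}(S_d,S_{d+1})$, define the $GL_m\times GL_n$-equivariant contraction
$$\operatorname{tr}G=\sum_j\partial_j\circ G\circ t^j\ \in\mathrm{Hom}(S_{d-1},S_d).$$
Our basic object is the following set of functions on $J^k$:
$$\Gamma^i_{bc}\,t^bt^c=\frac{2\,(m+2)!}{n\,(m+k)!}\sum_\alpha\big[(\operatorname{tr}^{k-2}N)(t^ie_\alpha)\big]^\alpha,\qquad \Gamma^i_{bc}=\Gamma^i_{cb}. \tag{6}$$

Let $\Phi$ be as in Theorem A; this includes changes of fibred chart. We work where its prolongation is defined, so $\Delta=\det(D_i\bar x^j)\ne0$. Locally $\Phi$ sends a section $u$ to a section $\bar u$ and induces a diffeomorphism $\phi:x\mapsto\bar x$ between their domains. On contact forms of order zero, $\Phi^*\bar\theta=g\theta$ for an invertible matrix $g$. Evaluating this identity on a one-parameter family of sections shows that variations transform by
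$$\bar\xi=(g\xi)\circ\phi^{-1}. \tag{7}$$
The functions $g$, $D_i\bar x^j$ and $\Delta$ have order at most one for point transformations, and at most two for contact transformations. Under our hypotheses they are therefore functions on $J^{k-2}$.

**Proposition 3.** *The map $\phi$ carries the projective class $[\Gamma\circ j^ku]$ to $[\bar\Gamma\circ j^k\bar u]$. In particular, (6) assigns an intrinsic projective class $[\Gamma(z)]$ to every $z\in J^k$.*

*Proof.* We have $L=\Delta\cdot\bar L\circ\Phi$. Therefore, in coordinates,
$$\sigma(\xi)=\Delta\,\bar\sigma\big(g\,\xi\circ(d\phi)^{-1}\big)\qquad(\xi\in S_k).$$
The factors $\Delta$, $g$ and $d\phi$ are constant on each fibre of $J^k\to J^{k-2}$. So $\Phi$ carries the level sets of $\sigma$ in such a fibre to level sets of $\bar\sigma$. Hence (7) maps the graph of $N$ onto the graph of $\bar N$.

By equivariance under linear changes, we may assume that, at the point considered,
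$$\phi(t)=t+\tfrac12q(t,t)+O(t^3),\qquad g=1+\mu(t)+O(t^2)$$
along the section. Here $\mu$ is a matrix of linear forms. Write $q\cdot\partial=q^i(t,t)\partial_i$. Expanding (7) gives
$$\bar N=N+\mu-\tfrac12\,q\cdot\partial . \tag{8}$$
For operators $S_d\to S_{d+1}$, Euler's identity gives
$$\operatorname{tr}\mu=(m+d)\,\mu,\qquad \operatorname{tr}(q\cdot\partial)=(m+d+1)\,q\cdot\partial+\operatorname{div}q . \tag{9}$$
Apply (9) for $d=k-1,\dots,2$. The coefficient of $q\cdot\partial$ is multiplied by $(m+k)!/(m+2)!$. All other terms act as multiplication by matrices of linear forms. Therefore
$$\bar\Gamma^i(t,t)=\Gamma^i(t,t)-q^i(t,t)+2\Upsilon(t)\,t^i$$
for some linear form $\Upsilon$. This is the transformation law $\bar\gamma=\gamma-q$ of a connection, followed by a projective change. ∎

## 4. Proof of Theorem A

**Construction.** Along each section $u$, apply Lemma 2 to $[\Gamma\circ j^ku]$, with $Y$ the domain of $u$. This gives a pencil at every point. Its coefficients $y_B$ are polynomials in total derivatives of $\Gamma$ and have jet order at most $k+|B|-2$.

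Require the momenta in (1) to be symmetric for this pencil. Equations (2) and (5) then determine them uniquely, from level $k$ downwards. By induction, level $r$ has jet order at most $2k-r$. Indeed, (2) adds one total derivative to level $r+1$, and the coefficients in (5) have order at most $2k-r-1$. The polynomial form of the coefficients follows from (6). This defines $\Theta_\lambda$ in each chart.

**Invariance.** The Lepage condition is preserved by $\Phi^*$ and depends only on the class of a form modulo $\mathcal C^2$. By the uniqueness just proved, it suffices to show that $\Phi^*\Theta_{\bar\lambda}$, modulo $\mathcal C^2$, has the shape (1) with symmetric momenta.

Write $\Phi^*d\bar x^j=D_i\bar x^j\,(dx^i+\kappa^i)$, where the $\kappa^i$ are contact 1-forms. Modulo $\mathcal C^2$, the pullback of $\sum\bar p^{I,i}\bar\theta_I\wedge\bar\omega_i$ has the momentum $p'$ given by
$$p'(\phi^*\beta,\xi)=\phi^*\big(\bar p(\beta,\bar\xi)\big).$$
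By Proposition 3, $\phi$ matches the two pencils. By (7), $\xi\mapsto\bar\xi$ respects multiplication by functions. Hence $p'$ satisfies (4).

The remaining term is $\Phi^*(\bar L\bar\omega)\equiv L\omega+L\kappa^i\wedge\omega_i$. There are two cases.

* For a point transformation, $\kappa^i$ is a combination of the $\theta^\alpha$. The extra momentum has level one, so it satisfies (4).
* For a contact transformation with $n=1$, we have $\kappa^i\equiv b^{ij}\theta_j\pmod\theta$. Condition (4) for the extra momentum says that $Lb^{ij}$ is symmetric. Modulo $\theta$, we have $\Phi^*d\bar\theta\equiv g\,d\theta$, and (7) gives $D_i\bar x^j\,\Phi^*\bar\theta_j\equiv g\theta_i$. Since $d\theta=dx^i\wedge\theta_i$, it follows that $\kappa^i\wedge\theta_i\equiv0$. So $b^{ij}=b^{ji}$.

This proves the congruence. If $\Phi$ is fibre-preserving, then $\kappa=0$ and no terms in $\mathcal C^2$ arise. So $\Theta_\lambda$ is globally defined and natural.

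Finally, a decomposable $m$-form with horizontal part $L\omega\ne0$ can be written as $L\bigwedge_i(dx^i+\zeta^i)$, with contact 1-forms $\zeta^i$. It is congruent to $L\omega+L\zeta^i\wedge\omega_i$ modulo $\mathcal C^2$. Thus $\Theta^{\rm Car}_\lambda$ is the unique decomposable form congruent to $\Theta_\lambda$, and its invariance follows. ∎

**The formula in order three.** Use ordinary indices and symmetric coefficients, so that $dL=L^a du_a+L^{ab}du_{ab}+L^{abc}du_{abc}+\cdots$ and $(N\xi)^\alpha_{abc}=N^{\alpha\,de}_{\beta\,abc}\,\xi^\beta_{de}$. Then
$$\Gamma^i_{bc}=\frac{2}{n(m+3)}N^{\alpha\,ij}_{\alpha\,jbc},\qquad
\Theta_\lambda=L\omega+\big(p^i\theta+p^{a,i}\theta_a+L^{abi}\theta_{ab}\big)\wedge\omega_i,$$
where
$$p^{a,i}=L^{ai}-D_bL^{aib}+\tfrac12\big(\Gamma^i_{bc}L^{abc}-\Gamma^a_{bc}L^{ibc}\big),\qquad p^a=L^a-D_ip^{a,i}.$$

## 5. Construction of the phase space

For $k\ge4$, the pencil of §4 involves derivatives of $u$ of order greater than $k$. To cut out a phase space we need a pencil that depends only on $z\in J^k$ and on the momenta. We first attach a pencil to each connection element in the class $[\Gamma(z)]$. We then use the momenta to select one such element.

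Let $\mathcal A\to J^k$ be the affine bundle whose fibre at $z$ is the class $[\Gamma(z)]$. In this section all changes of chart are fibred.

### 5.1 A pencil for each point of $\mathcal A$

For $\gamma\in\mathcal A_z$, define a matrix of linear forms
$$A=\frac{m!}{(m+k-1)!}\operatorname{tr}^{k-1}\big(\tfrac12\gamma\cdot\partial-N\big)\in\mathrm{Hom}(S_0,S_1).$$
By (8), (9) and $\bar\gamma=\gamma-q$, it transforms by $\bar A=A-\mu$. This is the transformation law of a linear connection $\partial+A$ on $VE$ along a section.

Replacing $\gamma$ by $\gamma+\Upsilon$ adds $(k-1)\Upsilon$ to the operator $\frac12\gamma\cdot\partial$ on $S_{k-1}$. It therefore adds $(k-1)\Upsilon$ to $A$.

Call $X\in T_zJ^k$ **admissible** if $\theta_I(X)=0$ for $|I|\le k-1$, and let $v$ be its projection to $M$. On functions on $E$, and in particular on the transition matrices of $TM$ and $VE$, such an $X$ acts as $v^iD_i$. So $\gamma$ and $A$ define chart-independent covariant derivatives $\nabla^\gamma_XF_r$.

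Admissible vectors over the same $v$ differ by elements $b\in S_k$. We claim that
$$\nabla^{\gamma+\Upsilon}_{X+b}F_r-\nabla^\gamma_XF_r=F_{r+1}(b,\cdot)+\nu_v\cdot F_r+(r-m-1)\,\Upsilon(v)F_r. \tag{10}$$
Here $\nu_v=\Upsilon(t)\,\partial_v\in\mathrm{End}(S_k)$, and $(\nu\cdot F)(\xi_1,\dots,\xi_r)=\sum_jF(\xi_1,\dots,\nu\xi_j,\dots,\xi_r)$.

The first term of (10) is the fibre derivative. The connection on $S_k$ in the direction $v$ changes by
$$-k\Upsilon(v)-\nu_v+(k-1)\Upsilon(v)=-\Upsilon(v)-\nu_v,$$
and the connection on $\Lambda^mT^*M$ changes by $-(m+1)\Upsilon(v)$. These give the other terms.

By (10) with $r=1$ and regularity, there is a unique admissible vector $X_v(\gamma)$ over $v$ with
$$\nabla^\gamma_{X_v(\gamma)}\sigma=0.$$
It depends linearly on $v$.

Next we lift the $m$-plane $\{X_v(\gamma)\}$ to $T_\gamma\mathcal A$, using the Ricci normalization familiar from projective geometry. Any lift projects to the bundle of connection elements over $M$, where it defines a 1-jet of a connection. It therefore has a Ricci tensor
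$$\mathrm{Ric}_{bc}=\partial_i\gamma^i_{bc}-\partial_b\gamma^i_{ic}+\text{terms quadratic in }\gamma.$$
Two lifts differ by an arbitrary tensor $Q_{bc}=\partial_b\Upsilon_c$, and their Ricci tensors differ by $Q_{cb}-mQ_{bc}$. Since $m\ge2$, exactly one lift has $\mathrm{Ric}=0$.

These lifts form a natural Ehresmann connection on $\mathcal A\to M$. Lemma 2 now gives a natural pencil $y(\gamma)$ for each $\gamma\in\mathcal A_z$. Using the representative (6), we may take
$$y(\gamma)=t+\tfrac12\Gamma(z)(t,t)+O(t^3). \tag{11}$$

### 5.2 A tensor that detects $\Upsilon$

Let $\mathcal W\subset J^k\times_{J^{k-1}}\mathcal M$ be defined by
$$p(\beta,\xi)=\tfrac1k\,\sigma(\beta\xi)\qquad(\beta\in T^*M,\ \xi\in S_{k-1}).$$
This intrinsic condition is the level-$k$ part of (3). For $(z,p)\in\mathcal W$ and $\gamma\in\mathcal A_z$, set
$$\varpi(\beta,\xi)=p\big(\beta,\ \xi+\tfrac12\gamma\cdot\partial\,\xi-A\xi\big)\qquad(\xi\in S_{k-2}).$$
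By (7) and the transformation laws of $\gamma$ and $A$, this is a tensor. It involves only the components of $p$ of levels $k-1$ and $k$. Define
$$\mathsf T(\gamma,p)=\Big(\varpi,\quad v\mapsto\nabla^\gamma_{X_v(\gamma)}F_2,\quad v\mapsto\nabla^\gamma_{X_v(\gamma)}F_3\Big).$$
Then
$$\mathsf T(\gamma+\Upsilon,p)=\mathsf T(\gamma,p)+\Lambda_F\Upsilon, \tag{12}$$
where the linear map $\Lambda_F$ depends only on $F=(F_1,F_2,F_3,F_4)$ at $z$. Its first component is $-\frac1k\sigma(\beta\Upsilon\xi)$. Its other two components are the right side of (10) for $r=2,3$, with $b=b_v$ determined by
$$H(b_v,\cdot)+\sigma\circ\nu_v-m\Upsilon(v)\,\sigma=0. \tag{13}$$

**Lemma 4.** *For all complex symmetric tensors $F_1,\dots,F_4$ with $F_2=H$ nondegenerate, $\Lambda_F$ is injective over $\mathbb C$.*

*Proof.* Suppose $\Lambda_F\Upsilon=0$ with $\Upsilon\ne0$. The first component shows that $\sigma$ vanishes on $\Upsilon S_{k-1}$, so $\sigma\circ\nu_v=0$. By (13),
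$$b_v=m\Upsilon(v)\,h,\qquad h=H^{-1}\sigma .$$
For $v\in\ker\Upsilon$, the other two components become
$$\nu_v\cdot H=0,\qquad \nu_v\cdot F_3=0. \tag{14}$$

*Case $m\ge3$.* The operators $\nu_v$, $v\in\ker\Upsilon$, are skew for $H$. So the dimension of their common kernel equals the codimension of the sum of their images. The common kernel is $\Upsilon^k\mathbb C^n$, of dimension $n$. The images lie in $\Upsilon S_{k-1}$, which has codimension $n\binom{m+k-2}{k}>n$. This is a contradiction.

*Case $m=2$.* Let $v_0$ span $\ker\Upsilon$, and put $\nu=\nu_{v_0}$. Then $H(\nu h,\cdot)=-\sigma\circ\nu=0$. Hence
$$h\in\ker\nu=\Upsilon^k\mathbb C^n\subset\operatorname{im}\nu .$$
Let $\chi(\xi)$ be the trace of $F_3(\xi,\cdot,\cdot)$ with respect to $H$. By (14), $\chi\circ\nu=0$, and so $\chi(h)=0$.

Now choose $v$ with $\Upsilon(v)=1$. The operator $\nu_v$ has eigenvalues $0,1,\dots,k$, each with multiplicity $n$. The $H$-trace of the component $r=2$ gives
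$$0=2\chi(h)+2\operatorname{trace}\nu_v-\dim S_k=n(k+1)(k-1),$$
which is again a contradiction. ∎

### 5.3 Selecting the connection element

Let $R$ be the ring of real polynomials in the components of $F$ and in $1/\det H$. The matrix $\Lambda_F$ has entries in $R$ and is $GL_m\times GL_n$-equivariant.

**Lemma 5.** *The map $\Lambda_F$ has an equivariant left inverse $\ell_F$ with entries in $R$.*

*Proof.* By Lemma 4, the $m\times m$ minors of $\Lambda_F$ have no common complex zero on the affine variety $\det H\ne0$. By the Nullstellensatz they generate the unit ideal of $R\otimes\mathbb C$. Taking real parts, they generate the unit ideal of $R$. The corresponding combination of adjugate matrices is a left inverse with entries in $R$.

The map $\ell\mapsto\ell\Lambda_F$, between spaces of matrices over $R$, is equivariant, and its image contains the invariant element $1$. Since $\det H$ is a relative invariant, both spaces are unions of finite-dimensional rational representations of $GL_m\times GL_n$. These representations are completely reducible. So $1$ has an invariant preimage. ∎

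Fix such an $\ell$ once for each $(m,n,k)$. By (12), for each $(z,p)\in\mathcal W$ there is exactly one $\gamma(z,p)\in\mathcal A_z$ with
$$\ell_F\,\mathsf T(\gamma(z,p),p)=0.$$
It equals $\gamma_0-\ell_F\mathsf T(\gamma_0,p)$ for any $\gamma_0\in\mathcal A_z$. It is smooth and natural, and it depends only on $z$ and the components of $p$ of level $k-1$.

### 5.4 The phase space

Define
$$\mathcal P_\lambda=\{(z,p)\in\mathcal W:\ p\text{ is symmetric for the pencil }y(\gamma(z,p))\}.$$
This set is natural, and by Lemma 1 it is cut out of $\mathcal W$ by the equations (5).

At level $k-1$ these equations involve only the quadratic coefficients of the pencil. By (11), those depend on $z$ alone. So on $\mathcal P_\lambda$ the momenta of level $k-1$, and hence the whole pencil, are functions of $z$ and of the $P^J$ with $|J|=k-1$. Substituting these functions into the equations of lower level gives exactly a system of the form (3).

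For $k=3$, only the quadratic coefficients of the pencil occur, and we recover the momenta of §4.

### 5.5 A linear variant for hyperregular Lagrangians

Call $\lambda$ **hyperregular** if $\sigma$ maps each full fibre of $J^k\to J^{k-1}$ diffeomorphically onto $S_k^*\otimes\Lambda^mT^*M$. Then the equation $\sigma=0$ defines a section $s:J^{k-1}\to J^k$. Since $J^k\subset J^1(J^{k-1})$, this section is an Ehresmann connection on $J^{k-1}\to M$.

Lemma 2, applied to $[\Gamma\circ s]$, gives a pencil at each point of $J^{k-1}$. The momenta symmetric for these pencils form a vector subbundle of $\mathcal M$, equivariant under isomorphisms of $(E,\lambda)$. By hyperregularity, this subbundle is diffeomorphic to its preimage in $\mathcal W$. That preimage has the form (3), so the next section applies to it as well.

## 6. Dynamics: the end of the proof of Theorem B

We use only regularity and the form of the equations (3).

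**Part 1.** By (3), the point $z$ and the $P^J$ with $1\le|J|\le k-1$ are coordinates on $\mathcal P$. By regularity, the $u_K$ with $|K|=k$ can locally be replaced by the $P^K$. These new coordinates are functions on $\mathcal M$, so $\mathcal P\to\mathcal M$ is an immersion. In these coordinates, $f^{I,i}$ still involves only those $P^J$ with $|J|>|I|+1$.

**Part 2.** Equations (2) and (3) determine the momenta uniquely, from level $k$ downwards. Level $r$ has jet order at most $2k-r$. By uniqueness, the local solutions agree on overlaps and define a natural map $\mathrm{Leg}$.

**Part 3.** The Hamilton equations are the Euler–Lagrange equations of
$$\int\psi^*\Theta_{\mathcal P}=\int\Big(L+\sum_{|I|\le k-1}p^{I,i}e_{I,i}\Big)\omega,\qquad e_{I,i}=\partial_iu_I-u_{I+i}.$$
Use the coordinates of part 1. The variation of the $u_K$, $|K|=k$, that occur in $L$ and $e_{I,i}$ contributes $\sum(\partial L/\partial u_K-P^K)\,\delta u_K=0$. So varying $P^J$ gives
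$$\sum_{I+i=J}\frac{J(i)}{|J|}\,e_{I,i}+\sum_{|I|<|J|-1}\frac{\partial f^{I,i}}{\partial P^J}\,e_{I,i}=0. \tag{15}$$

Suppose inductively that $u_I=\partial_Iu$ for $|I|<|J|$. Then the second sum vanishes. In the first sum, every $e_{I,i}$ equals $\partial_Ju-u_J$, and the weights add up to $1$. Thus the equations (15) are equivalent to $u_J=\partial_Ju$ for all $|J|\le k$, that is, to $e=0$.

Given $e=0$, varying $u_J$ for $|J|\le k-1$ gives
$$\frac{\partial L}{\partial u_J}-P^J-\partial_i\,(p^{J,i}\circ\psi)=0.$$
For $|J|\ge1$, these are the equations (2) along $u$. With (3), they are equivalent to $\psi=\mathrm{Leg}\circ j^{2k-1}u$. The equation with $J=0$ is then the Euler–Lagrange equation.

**Part 4.** Let $d'$ be the differential in the coordinates $u_I,P^J$, and put $\Omega^i=\sum_Id'p^{I,i}\wedge du_I$. Then
$$d\Theta_{\mathcal P}=\sum_i\Omega^i\wedge\omega_i+(\text{a 1-form})\wedge\omega.$$
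The $\Omega^i$ are linearly independent, because $(\partial/\partial P^j)\lrcorner\,\Omega^i=\delta^i_j\,du$.

Suppose $X\lrcorner\,d\Theta_{\mathcal P}=0$. The terms with exactly $m-2$ factors $dx$ give $X(x^j)\,\Omega^i=X(x^i)\,\Omega^j$. Since $m\ge2$, all $X(x^j)$ vanish. The terms with $m-1$ factors $dx$ then give $X\lrcorner\,\Omega^i=0$ for each $i$.

Evaluate this 1-form on $\partial/\partial P^{I+i}$. By (3), the result expresses $X(u_I)$ as a linear combination of the $X(u_{I'})$ with $|I'|<|I|$. By induction, all $X(u_I)$ vanish. What remains is $\sum_IX(p^{I,i})\,du_I=0$. Hence all $X(P^J)$ vanish, and $X=0$. ∎

## 7. Proof of Theorem C

**Part 1.** Let $E\to\mathbb R^m$ be the natural vector bundle whose sections are the differential operators
$$\xi:\ f\mapsto\sum_{|I|\le k}\xi^I\,\partial_If\;\omega$$
from functions to $m$-forms. The formal adjoint defines the diffeomorphism-invariant Lagrangian
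$$\lambda(\xi)=\xi^*(1)=\sum_{|I|\le k}(-1)^{|I|}\,\partial_I\xi^I\;\omega .$$

Suppose $\lambda$ has an invariant Lepage equivalent. Contract its 1-contact part, along the zero section, with a variation $\xi$. This gives an invariant linear differential operator $T$ from sections of $E$ to $(m-1)$-forms. The Lepage condition is the first variation formula
$$d(T\xi)=\xi^*(1)-\xi(1).$$

The bundle $E$ is dual to $J^k(\mathbb R^m,\mathbb R)$, with values in $m$-forms. Let $T^\dagger$ be the operator from 1-forms to sections of $J^k(\mathbb R^m,\mathbb R)$ defined by
$$\int\langle\xi,T^\dagger\beta\rangle=-\int\beta\wedge T\xi$$
for compactly supported $\xi$. It is invariant. For $\beta=df$, the right side equals $\int\big(\xi(f)-f\,\xi(1)\big)$.

Put $\rho(\beta)=(T^\dagger\beta)(0)$. Then $\rho$ commutes with orientation-preserving diffeomorphisms fixing $0$, and
$$\rho(df)=j^k_0\big(f-f(0)\big).$$
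Equivariance under positive diagonal matrices forces $\rho(x^1dx^2)=c\,x^1x^2$ for a constant $c$. Applying the shear $x^2\mapsto x^2+(x^1)^r$ and subtracting gives
$$\rho\big(x^1\,d((x^1)^r)\big)=c\,(x^1)^{r+1}.$$
But $x^1\,d((x^1)^r)=\frac r{r+1}\,d((x^1)^{r+1})$. So $c=\frac r{r+1}$ for every $1\le r\le k-1$. Since $k\ge3$, this gives $\frac12=\frac23$, a contradiction.

**Part 2.** Suppose such a subset exists. Work over the jet of $u=0$ at $x=0$, and omit trailing zeros in multi-indices. Choose a point $p$ of the subset whose only nonzero $P^K_\alpha$ of level $k$ is $P_1^{(k-1,1)}=k$.

Consider the local automorphism
$$\bar x^1=x^1+(x^1)^2,\qquad \bar x^j=x^j\ \ (j>1),\qquad \bar u=e^{cx^1}u .$$
It fixes the base jet. On $(k-1)$-jets of variations it fixes $S_{k-1}$. For $|I|=k-2$ it sends $t^I$ to $t^I+(c-I(1))\,t^1t^I$.

Pulling back $p$ therefore leaves level $k$ unchanged. At level $k-1$ it changes only two components:
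$$\delta p_1^{(k-3,1),1}=(c-k+3)(k-2)(k-1),\qquad \delta p_1^{(k-2,0),2}=(c-k+2)(k-1).$$
For $c=k-3+\frac1{k-1}$, these changes are $k-2$ and $-(k-2)$. So every $P^J$ of level at least $k-1$ is unchanged, while two momenta of level $k-1$ change. This contradicts the equations of the subset. ∎

## References

[CLMV] C. M. Campos, M. de León, D. Martín de Diego, J. Vankerschaver, *Unambiguous formalism for higher-order Lagrangian field theories*, J. Phys. A 42 (2009), 475207.

[CS] M. Crampin, D. J. Saunders, *The Hilbert–Carathéodory and Poincaré–Cartan forms for higher-order multiple-integral variational problems*, Houston J. Math. 30 (2004), 657–689.

[GM] P. L. García, J. Muñoz, *On the geometrical structure of higher order variational calculus*, Proc. IUTAM–ISIMM Symposium on Modern Developments in Analytical Mechanics (1983), 127–147.

[HK] M. Horák, I. Kolář, *On the higher order Poincaré–Cartan forms*, Czechoslovak Math. J. 33 (1983), 467–475.

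[K] I. Kolář, *A geometrical version of the higher order Hamilton formalism in fibred manifolds*, J. Geom. Phys. 1 (1984), 127–137.

[KM] J. Kijowski, G. Moreno, *Symplectic structures related with higher order variational problems*, arXiv:1408.2142.

[O] P. J. Olver, *Equivalence and the Cartan form*, Acta Appl. Math. 31 (1993), 99–136.

[PR] P. D. Prieto-Martínez, N. Román-Roy, *A new multisymplectic unified formalism for second order classical field theories*, J. Geom. Mech. 7 (2015), 203–253.

[S] D. J. Saunders, *Lepage equivalents and the variational bicomplex*, SIGMA 20 (2024), 013; arXiv:2309.01594.

[SC] D. J. Saunders, M. Crampin, *On the Legendre map in higher-order field theories*, J. Phys. A 23 (1990), 3169–3182.

[SS] J. Śniatycki, R. Segev, *De Donder construction for higher jets*, arXiv:1808.03054.

[UV] Z. Urban, J. Volná, *On the Carathéodory form in higher-order variational field theory*, arXiv:2104.03609.

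[V] L. Vitagliano, *The Lagrangian–Hamiltonian formalism for higher order field theories*, J. Geom. Phys. 60 (2010), 857–873.
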